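\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The Shannon Cipher System with a Guessing Wiretapper: Distortion, Noisy Channels, and Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The guessing effort that an optimal cipher can impose on a wiretapper is determined in three settings. First, for any source, any requirement of the receiver, and any notion of a correct guess, the best cipher is shown to leave no attack substantially better than a combination of blind guessing and exhaustive key search. This result is nonasymptotic. Second, the exact exponent of guessing moments is found for a general source, guessed to within a distortion, when the cryptogram crosses an arbitrary discrete memoryless wiretap channel. Third, a single-letter exponent is found for memoryless sources when the receiver and the wiretapper both have side information, with no degradedness assumption. The last two exponents hold for every maximal error probability strictly between zero and one.
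\end{abstract}

\begin{IEEEkeywords}
cipher systems, general sources, guessing, key rate, rate-distortion, side information, strong converse, wiretap channel
\end{IEEEkeywords}

\section{INTRODUCTION}
\label{sec:intro}

In Shannon's cipher system \cite{Sha}, a transmitter and a receiver share a key $U$ that is uniform on $K=\lceil e^{nR}\rceil$ values and independent of the source output $X^n$. The transmitter turns $X^n$ and $U$ into a cryptogram, which the receiver deciphers with the key. A wiretapper intercepts the cryptogram. She knows the source statistics and the cipher, and she submits guesses to a test until one is accepted. If $G$ is the number of her guesses and $\rho>0$, the designer wants $\E[G^\rho]$ to grow as fast as possible with $n$. All rates are in nats.

Merhav \& Arikan \cite{MA} introduced this problem. For an iid source with marginal $P$ they found the optimal exponent
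\begin{equation}
\label{eq:MA}
\max_Q\big\{\rho\min[H(Q),R]-D(Q\|P)\big\}.
\end{equation}
Hanawal \& Sundaresan \cite{HS} gave upper and lower bounds for general sources, which meet for Markov and unifilar sources. They asked what happens when a guess need only be within a distortion of the source, when the receiver wants a correlated output as in Hayashi \& Yamamoto \cite{HY}, when the receiver has side information, and when the alphabet is infinite.

The answers known to us concern memoryless sources. Haroutunian \cite{Har} treated the expected number of guesses under distortion. Schieler \& Cuff \cite{SC} found how many guesses are needed to succeed with nonvanishing probability, and Yu, Li \& Li \cite{YLL} extended this to wiretap channels. Haroutunian \& Margaryan \cite{HM} gave bounds on the guessing rate when the wiretapper sees a noisy cryptogram. With side information at both ends, the optimal equivocation is known \cite{PR,VP,Mer}. Guessing moments are governed by rare events in the source and in the noise, so results on typical behavior do not determine them. The opposite tail, where a single guess succeeds, is studied in \cite{WM,IW}. Nonasymptotic bounds for guessing with distortion but without a cipher appear in \cite{SM}.

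This paper proves three results.
\begin{itemize}
\item \emph{Brute force is optimal} (Theorem \ref{thm:oneshot}). A wiretapper can always ignore the cryptogram, or try every key and then guess as the receiver would. For every source and every target, some cipher leaves her nothing better than a combination of the two. The loss is polylogarithmic in the number of possible guesses, and on infinite alphabets it is controlled by their Vapnik--Chervonenkis (VC) dimension. This gives the exact exponent for general sources with distortion and with correlated outputs.
\item \emph{Wiretap channels} (Theorem \ref{thm:wiretap}). We find the exact exponent for a general source, with distortion and a key, over any discrete memoryless wiretap channel. The channel enters through single-letter quantities only.
\item \emph{Side information} (Theorem \ref{thm:side}). For an iid source, exact guessing, and side information $Y^n$ at the receiver and $Z^n$ at the wiretapper, (\ref{eq:MA}) becomes
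\[
\max_{Q_{VXZ}}\Big\{\rho\min\big[H(X|V,Z),\,R+I(X;Y|V)-I(X;Z|V)\big]-D(Q_{VXZ}\|Q_{V|X}P_{XZ})\Big\}.
\]
Here the wiretapper can do strictly better than brute force against every cipher.
\end{itemize}
In the last two settings the receiver must decode every transmitted word with probability at least $1-\epsilon$. Remark \ref{rem:criterion} explains this choice.

Several ingredients are borrowed. Hiding a message among plausible decoys is the idea of Shannon's random cipher \cite{Sha} and of honey encryption \cite{JR}. Schieler \& Cuff \cite{SC} showed that a random bin of an iid source is hard to cover with distortion balls. We replace their typical set by a set that is extracted greedily from an arbitrary source, in the spirit of Impagliazzo's hard-core sets \cite{Imp}. Our converses use the telescoping identity of Csisz\'ar \& K\"orner \cite{CK78} under a conditioned measure, as in the strong converses of \cite{TW}. What makes them tight is that the measure is changed on the wiretapper's channel and left unchanged on the receiver's.

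Section \ref{sec:brute} relates optimal ciphers to brute-force attacks. Section \ref{sec:noisy} derives the exponents for wiretap channels and for side information. Section \ref{sec:examples} works out examples, and Section \ref{sec:conclusion} lists what remains open. The longer proofs are deferred to the appendices.

\section{Guessing with key constraints and brute-force attacks}
\label{sec:brute}

We start without a block length. Let $X$ take values in a measurable space $\X$, and let $M$ be a message in a finite set $\M$, jointly distributed with $X$. The receiver must learn $M$, and the wiretapper is after $X$. The message may be $X$ itself, a correlated output, or a lossy description.

A \emph{guess} is a member $F$ of a countable family $\F$ of measurable subsets of $\X$. It is accepted if $X\in F$. Singletons give exact guessing, and distortion balls give guessing subject to distortion \cite{AM}. A \emph{strategy} for an observer of a finite-valued $O$ assigns a list of guesses to each value of $O$. We write $G(X|O)$ for the position of the first accepted guess, and $G(X)$ if nothing is observed.

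The key $U$ is uniform on $\{1,\dots,K\}$ and independent of $(X,M)$. A \emph{cipher} generates a finite-valued cryptogram $C$ from $(X,M,U)$, possibly at random, so that $M=g(C,U)$ for some function $g$.

A \emph{brute-force attack with budget $L>0$} consists of a family $\A$ of at most $L$ guesses and, for each $m\in\M$, a family $\A_m$ of at most $L/K$ guesses. Define
\begin{equation}
\label{eq:b}
b(L):=\inf\Pr\{X\text{ lies in no member of }\A\cup\A_M\},
\end{equation}
the infimum being over such attacks. This is a source coding quantity, in which no cipher appears.

\begin{proposition}
\label{prop:attack}
For every cipher, the infimum of $\Pr\{G(X|C)>2L\}$ over strategies is at most $b(L)$.
\end{proposition}

\begin{IEEEproof}
Given $C=c$, try the members of $\A$ and those of $\A_{g(c,u)}$ for all $K$ keys $u$. These at most $2L$ guesses include $\A\cup\A_M$.
\end{IEEEproof}

The reverse inequality takes two steps. The first finds an event on which every single guess is unlikely to be accepted.

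\begin{proposition}[Hard Core]
\label{prop:core}
Let $\delta=b(L)>0$ and $0<\eta\le1/2$. Put $\lambda=1+\ln(1/(\eta\delta))$ and $\tau=L/\lambda$. There is an event $\Gamma$, determined by $(X,M)$, with $\Pr(\Gamma)\ge(1-\eta)\delta$ and
\begin{equation}
\label{eq:core}
\Pr\{X\in F\mid\Gamma\}\le\frac1\tau,\qquad \Pr\{X\in F\mid M=m,\Gamma\}\le\frac K\tau
\end{equation}
for all $F\in\F$ and all $m$ that are possible on $\Gamma$.
\end{proposition}

\begin{IEEEproof}
This is proved in Appendix \ref{app:core}.
\end{IEEEproof}

The second step shows that no guess captures many independent decoys. Let $N(L)$ be the least $N$ with the following property: for every probability measure $\nu$ on $\X$, there are $N$ guesses such that each $F\in\F$ satisfies $\nu(F\triangle F')\le1/L$ for some $F'$ among them. Always $N(L)\le|\F|$. If $\F$ has VC dimension $d$ and $L\ge1$, Haussler's packing bound \cite{Hau} gives $N(L)\le e(d+1)(2eL)^d$.

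\begin{lemma}
\label{lem:load}
Let $\xi_1,\dots,\xi_k$ be independent random measures on $\X$, each with finitely many possible values. Suppose that $\xi_j(F)\le1$ for all $j$ and $F\in\F$, and that $\sum_j\xi_j(\X)\le L$. Then
\[
\E\sup_{F}\sum_j\xi_j(F)\le2\sup_F\sum_j\E\,\xi_j(F)+4+8\ln N(L).
\]
\end{lemma}

\begin{IEEEproof}
This is a standard symmetrization, carried out in Appendix \ref{app:load}.
\end{IEEEproof}

\begin{theorem}[Optimality of Brute Force]
\label{thm:oneshot}
Let $L,\delta,\eta,\lambda$ be as in Proposition \ref{prop:core}, and put $\Lambda=6+8\ln N(L)$.
\begin{enumerate}
\item[(a)] There is a cipher against which every strategy has
\[
\Pr\Big\{G(X|C)>\frac{\eta L}{\lambda\Lambda}\Big\}\ge(1-\eta)^2\,b(L).
\]
\item[(b)] Let $\eta=1/2$ and $\sigma=\lceil\log_2(2|\M|)\rceil$. There is a deterministic cipher, with cryptograms in $\M$, against which every strategy has
\[
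\Pr\Big\{G(X|C)>\frac{L}{4\sigma\lambda\Lambda}\Big\}\ge\frac{b(L)}{8\sigma}.
\]
\end{enumerate}
Both ciphers use only $M$, the key and, in (a), private randomness.
\end{theorem}

\begin{IEEEproof}
Take $\Gamma$ and $\tau$ from Proposition \ref{prop:core}. Let $\mu$ be the law of $(X,M)$ given $\Gamma$, and let $Q$ be its $M$-marginal.

(a) Let $C=(C_1,\dots,C_K)$, where $C_U=M$ and the other entries are drawn independently from $Q$. Given $\Gamma$, all entries lie in the support of $Q$, and
\[
\Pr\{X\in F,\,C=c\mid\Gamma\}=Q^K(c)\,\frac1K\sum_{u}\mu(F\mid c_u).
\]
Apply Lemma \ref{lem:load} to $\xi_u=(\tau/K)\mu(\cdot\mid C_u)$, with the $C_u$ independent of law $Q$. The total mass is $\tau\le L$, and (\ref{eq:core}) gives $\xi_u(F)\le1$ and $\sum_u\E\,\xi_u(F)\le1$. Hence
\[
\sum_c\sup_F\Pr\{X\in F,\,C=c\mid\Gamma\}\le\Lambda/\tau .
\]
So $\eta\tau/\Lambda$ guesses succeed with probability at most $\eta$ given $\Gamma$.

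(b) The messages with $Q(m)\le2^{-\sigma}$ have total $Q$-probability at most $1/2$. Sort the others into $\sigma$ classes by the dyadic range of $Q(m)$. Some class $\M'$ has $Q(\M')\ge1/(2\sigma)$. Let $\Gamma'=\Gamma\cap\{M\in\M'\}$, and let $\mu'$ be the law of $(X,M)$ given $\Gamma'$. Then
\[
\Pr(\Gamma')\ge\frac{\delta}{4\sigma},\qquad \mu'(F\times\M')\le\frac{2\sigma}{\tau},\qquad \mu'(F\mid m)\le\frac K\tau,\qquad \mu'(m)\le\frac2{|\M'|}.
\]
Identify $\M'$ with a cyclic group, and draw $h(1),\dots,h(K)$ independently and uniformly from it. Send $C=M+h(U)$ if $M\in\M'$, and $C=M$ otherwise. For $c\in\M'$,
\[
\Pr\{X\in F,\,C=c\mid\Gamma'\}=\frac{2\sigma}{\tau|\M'|}\sum_u\xi_u(F),\qquad \xi_u(F):=\frac{\tau|\M'|}{2\sigma K}\,\mu'\big(F\times\{c-h(u)\}\big).
\]
Again $\xi_u(F)\le1$, $\sum_u\E\,\xi_u(F)\le1$, and the total mass is at most $L$. By Lemma \ref{lem:load}, some choice of $h$ gives $\sum_c\sup_F\Pr\{X\in F,C=c\mid\Gamma'\}\le2\sigma\Lambda/\tau$. For this $h$, a list of $\tau/(4\sigma\Lambda)$ guesses succeeds with probability at most $1/2$ given $\Gamma'$.
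\end{IEEEproof}

\begin{remark}
For fixed $\delta$ and $\eta$, part (a) loses a factor $O(d\ln L)$ against Proposition \ref{prop:attack}. This covers, for instance, any source in $\mathbb R^n$ under squared error, where $d=n+1$. The factor $d$ cannot be removed. Let $M=X$ be uniform on at least $2dK$ points, and let $\F$ consist of all sets of $d$ points. Then $b(L)\ge1/2$ for $L<K$, yet $\lceil K/d\rceil$ guesses break any cipher. \hfill\IEEEQEDopen
\end{remark}

We now pass to moments. Suppose that $\F$ is finite and covers $\X$, and put $\ell=1+\log_2|\F|$. With minima taken over strategies, define
\[
\Psi:=\sup_{\text{ciphers}}\min\E[G(X|C)^\rho],\qquad
B:=\min\E\big[\min\{G(X),\,K\,G(X|M)\}^\rho\big],\qquad
\Phi:=\sup_{L>0}L^\rho b(L).
\]
Thus $\Psi$ is the optimal guessing moment, and $B$ is the moment of the best brute-force attack.

\begin{corollary}
\label{cor:moments}
There are constants $c_1,c_2>0$, depending only on $\rho$, such that
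\[
c_1\ell^{-2\rho}\,\Phi\le\Psi\le2^\rho B\le c_2\,\ell\,\Phi .
\]
\end{corollary}

\begin{IEEEproof}
We have $b(L)=1$ for $L<1$, so $\Phi\ge1$, and $b(L)=0$ for $L\ge|\F|$. Choose $L$ with $L^\rho b(L)\ge\Phi/2$. Then $b(L)\ge|\F|^{-\rho}/2$, so for $\eta=1/2$ both $\lambda$ and $\Lambda$ are $O(\ell)$. Theorem \ref{thm:oneshot}(a) gives the first inequality.

For the second, alternate between the blind list and a list whose $i$th round tries the $i$th guess for $g(C,u)$, for every key $u$. This interleaving is the device of \cite{MA,HS}.

For the third, concatenate optimal attacks with budgets $2^i$, $i=0,\dots,\lceil\log_2|\F|\rceil$. The last of these never fails. Stage $i$ is the first to succeed with probability at most $b(2^{i-1})$, and in that case $\min\{G(X),KG(X|M)\}\le2^{i+1}$. Each stage therefore contributes at most $4^\rho\Phi$ to $B$.
\end{IEEEproof}

\begin{remark}
\label{rem:receiver}
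The message need not be fixed in advance. Let $\mathcal W$ be the class of channels from $X$ to a message that satisfies the receiver. It may express a distortion limit, an error exponent, or decodability from side information. Assume only that the receiver remains satisfied when $M$ is replaced by a random function of $M$ from which $M$ can be recovered. Call a cipher admissible if the channel from $X$ to $(C,U)$ is in $\mathcal W$. Then the optimal moment over admissible ciphers lies between $c_1\ell^{-2\rho}\sup_{\mathcal W}\Phi$ and $c_2\ell\sup_{\mathcal W}\Phi$. The lower bound is Corollary \ref{cor:moments}. For the upper bound take $M=(C,U)$, and note that the attacks above never use independence of $M$ and $U$. \hfill\IEEEQEDopen
\end{remark}

\begin{corollary}[General Sources]
\label{cor:general}
Consider any sequence of pairs $(X^n,M_n)$, with $\ln|\F_n|=O(n)$ and $K=\lceil e^{nR}\rceil$. Then $\ln\Psi_n=\ln\Phi_n+O(\ln n)$, and
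\[
\limsup_{n\to\infty}\frac1n\ln\Psi_n=\sup_{r\in\mathbb R}\{\rho r-e(r)\},\qquad e(r):=\liminf_{n\to\infty}\frac{-1}n\ln b_n(e^{nr}).
\]
If $M_n=X^n$ and the guesses are balls of distortion $\Delta$, the right side equals
\begin{equation}
\label{eq:lossy}
\sup_{r<R}\{\rho r-e_\Delta(r)\},
\end{equation}
where $e_\Delta(r)$ is the limit inferior of $-n^{-1}\ln$ of the least probability of excess distortion among source codes with at most $e^{nr}$ words.
\end{corollary}

\begin{IEEEproof}
The first claim is Corollary \ref{cor:moments}. Only a bounded range of $r=n^{-1}\ln L$ matters in $\Phi_n$. Since $b_n$ is nonincreasing, $r$ may be restricted to a finite grid at a cost of $\rho$ times its mesh, and a limit superior commutes with a finite maximum. If $M_n=X^n$, then $b_n(L)$ is the least probability of excess distortion with at most $L$ words when $L<K$, and is zero when $L\ge K$.
\end{IEEEproof}

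Perfect secrecy is the case of large $R$ in (\ref{eq:lossy}).

\section{Growth Exponents with Noisy Observations}
\label{sec:noisy}

From now on all alphabets are finite, $K=\lceil e^{nR}\rceil$ with $R\ge0$, and $\epsilon\in(0,1)$ is fixed. The receiver and the wiretapper observe outputs of discrete memoryless channels $W_Y$ and $W_Z$ with a common input. We assume no ordering between these channels. Conditional divergences are averaged over the conditioning variables, and terms written $o(\cdot)$ do not depend on the cipher.

\subsection{A Change of Measure}

Both upper bounds rest on the next two lemmas. The first replaces a guessing moment by a conditioning event.

\begin{lemma}
\label{lem:tilt}
Let $\F$ be finite and cover $\X$, and let $O$ be finite-valued. There are $\tau>0$ and an event $\Gamma$, determined by $(X,O)$, such that $\Pr(\Gamma)\ge|\F|^{-\rho}/4$,
\[
\Pr\{X\in F\mid O=o,\Gamma\}\le1/\tau\quad\text{for all }F,o,\qquad\text{and}\qquad \min\E[G(X|O)^\rho]\le c_3\,\ell^{1+\rho}\,\tau^\rho\Pr(\Gamma),
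\]
where $c_3$ depends only on $\rho$.
\end{lemma}

\begin{IEEEproof}
Apply Corollary \ref{cor:moments} with a single key and $M=C=O$. It bounds the moment by $c_2\ell\Phi$. Choose $L$ as in its proof, and apply Proposition \ref{prop:core} with $\eta=1/2$. Then $\Phi\le2L^\rho b(L)\le4\lambda^\rho\tau^\rho\Pr(\Gamma)$ and $\lambda=O(\ell)$.
\end{IEEEproof}

After conditioning, the wiretapper's channel is no longer memoryless. The second lemma allows for this, provided that the receiver's output is generated afresh.

\begin{lemma}
\label{lem:letters}
Let $(M,J,A^n,Z^n)$ have an arbitrary law $\tilde P$, with $\ln|\M|=O(n)$. Generate $Y^n$ from $A^n$ through $W_Y^n$, conditionally independently of $(M,J,Z^n)$. Put $V_i=(J,Y^{i-1},Z_{i+1}^n)$ and $T_i=(M,V_i)$. Then
\begin{align}
H(M|J,Z^n)-H(M|J,Y^n)&=\sum_{i=1}^n\big[I(T_i;Y_i|V_i)-I(T_i;Z_i|V_i)\big],\label{eq:tele}\\
D(\tilde P_{Z^n|MJA^n}\|W_Z^n)&\ge\sum_{i=1}^nD(\tilde P_{Z_i|T_iA_i}\|W_Z).\label{eq:div}
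\end{align}
Suppose also that there are lists $\mathcal L(j,y^n)$ of size at most $k$ such that $\Pr\{m\in\mathcal L(j,Y^n)\mid A^n=a^n\}\ge1-\epsilon$ whenever $\tilde P(m,j,a^n)>0$. Then
\begin{equation}
\label{eq:fano}
H(M|J,Y^n)\le\ln k+o(n).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The $i$th term in (\ref{eq:tele}) is $H(M|J,Y^{i-1},Z_i^n)-H(M|J,Y^i,Z_{i+1}^n)$, so the sum telescopes.

By the chain rule, the left side of (\ref{eq:div}) is $\sum_iD(\tilde P_{Z_i|MJA^nZ_{i+1}^n}\|W_Z)$. Adding $Y^{i-1}$ to the condition changes nothing. Removing the inputs other than $A_i$ can then only lower the divergence, by convexity.

For (\ref{eq:fano}), merge the lists of all words within Hamming distance $n^{2/3}$ of $y^n$. The merged list has size at most $ke^{o(n)}$. By the blowing-up lemma \cite{Mar}, the $n^{2/3}$-neighborhood of a set of probability at least $1-\epsilon$ under a product measure has probability $1-o(1)$, uniformly. So the merged list contains $M$ with probability $1-o(1)$, and Fano's inequality applies.
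\end{IEEEproof}

\subsection{General Sources over a Wiretap Channel}

Let $X^n$ have an arbitrary PMF $P_n$ on $\X^n$, and let $\F_n$ cover $\X^n$ with $\ln|\F_n|=O(n)$. The transmitter maps $(X^n,U)$, possibly at random, to the common input $A^n$ of $W_Y^n$ and $W_Z^n$.\footnote{Equal source and channel lengths are a notational convenience. The proofs use only that the number of source words is $e^{O(n)}$.} The cipher is \emph{reliable} if there is a decoder $g$ with
\[
\Pr\{g(Y^n,u)\ne x^n\mid A^n=a^n\}\le\epsilon
\]
for every triple $(x^n,u,a^n)$ of positive probability. We assume that $\limsup n^{-1}\ln|\mathrm{supp}\,P_n|$ is below the capacity of $W_Y$. If it is above, the strong converse for channel coding rules out a sequence of reliable ciphers. Define
\[
E_n^w(R,\rho):=\sup_{\text{reliable ciphers}}\frac1n\ln\min\E[G(X^n|Z^n)^\rho].
\]

The source will enter through its nonempty subsets $S\subseteq\mathrm{supp}\,P_n$, for which we set
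\[
p(S):=\min_{x^n\in S}P_n(x^n),\qquad r(S):=\ln\frac{|S|}{\max_{F\in\F_n}|S\cap F|}.
\]
The channel will enter through laws $Q=Q_{VTAZ}$ in which $V$ is a function of $T$. Extend $Q$ by generating $Y$ from $A$ through $W_Y$, and set
\[
\kappa(Q):=I(T;Y|V)-I(T;Z|V),\qquad D_Q:=D(Q_{Z|TA}\|W_Z).
\]
Only laws with $D_Q<\infty$ are considered. Carath\'eodory's theorem, applied first to $V$ and then to $T$ for each value of $V$, preserves $\kappa(Q)$, $D_Q$ and $I(T;Y)$ with alphabets bounded in terms of the channel alphabets. So $Q$ may be confined to a fixed compact set. Let
\begin{equation}
\label{eq:Estar}
E_n^*:=\max_{S,Q}\bigg\{\rho\min\Big[\frac{r(S)}n,\,R+\kappa(Q)\Big]+\frac{\ln p(S)}n+\min\Big[\frac{\ln|S|}n,\,I(T;Y)\Big]-D_Q\bigg\}.
\end{equation}
The first minimum compares blind guessing on $S$ with a search through the uncertainty left by the key and the noise. The other terms measure the probability that the source falls in the part of $S$ that the code can carry, and that the wiretapper's channel behaves like $Q$.

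\begin{proposition}[Upper Bound]
\label{prop:wupper}
$E_n^w(R,\rho)\le E_n^*+o(1)$.
\end{proposition}

\begin{IEEEproof}
Fix a reliable cipher, and take $\tau$ and $\Gamma$ from Lemma \ref{lem:tilt} with $O=Z^n$. Let $\mu$ be the law of $X^n$ given $\Gamma$. The words with $\mu(x^n)\le|\X|^{-n}/2$ have $\mu$-probability at most $1/2$. The others satisfy $P_n(x^n)\ge\Pr(\Gamma)\mu(x^n)\ge e^{-O(n)}$. Sort them into $O(n^2)$ classes by the dyadic ranges of $\mu(x^n)$ and $P_n(x^n)$. Let $S$ be the class of largest $\mu$-probability, and put $\Gamma'=\Gamma\cap\{X^n\in S\}$. Then
\begin{equation}
\label{eq:start}
\ln\min\E[G(X^n|Z^n)^\rho]\le\rho\ln\tau+\ln\Pr(\Gamma')+o(n).
\end{equation}

Let $\tilde P$ be the law of $(X^n,U,A^n,Z^n)$ given $\Gamma'$. All entropies below refer to $\tilde P$. We have
\[
\sum_{z^n}\max_F\tilde P\{X^n\in F,\,Z^n=z^n\}\le O(n^2)/\tau .
\]
Under $\tilde P$, the law of $X^n$ is within a factor $2$ of uniform on $S$. Also every word lies in some guess. Therefore
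\begin{equation}
\label{eq:two}
\ln\tau\le r(S)+o(n),\qquad \ln\tau\le H(X^n|Z^n)+o(n).
\end{equation}

Apply Lemma \ref{lem:letters} with $M=X^n$, $J=U$ and $k=1$. Its list hypothesis holds because $\tilde P$ charges only triples that the cipher can produce. Let $\theta$ be a uniform time index, and let $Q$ be the law of $((\theta,V_\theta),(\theta,T_\theta),A_\theta,Z_\theta)$. By (\ref{eq:tele}) and (\ref{eq:fano}),
\begin{equation}
\label{eq:equiv}
H(X^n|Z^n)\le\ln K+H(X^n|U,Z^n)\le n(R+\kappa(Q))+o(n).
\end{equation}
By (\ref{eq:fano}) again,
\[
H(X^n|U)\le I(X^n;Y^n|U)+o(n)\le\sum_iI(T_i;Y_i)+o(n)\le nI(T;Y)+o(n).
\]
Moreover $H(X^n|U)\le\ln|S|$.

Finally, $-\ln\Pr(\Gamma')$ is the divergence of $\tilde P$ from the unconditioned law. The chain rule, (\ref{eq:div}), and the bound $P_n\le2p(S)$ on $S$ give
\begin{align*}
-\ln\Pr(\Gamma')&\ge D(\tilde P_{X^nU}\|P_n\times P_U)+nD_Q\\
&\ge-\ln(2p(S))-H(X^n|U)+nD_Q\\
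&\ge-\ln p(S)-\min[\ln|S|,\,nI(T;Y)]+nD_Q-o(n).
\end{align*}
Substitute this, (\ref{eq:two}) and (\ref{eq:equiv}) in (\ref{eq:start}).
\end{IEEEproof}

\begin{proposition}[Lower Bound]
\label{prop:wlower}
$E_n^w(R,\rho)\ge E_n^*-o(1)$.
\end{proposition}

\begin{IEEEproof}
For each key, the words of a superposition code are labeled with independent random members of $S$. Appendix \ref{app:wlower} has the details.
\end{IEEEproof}

The two propositions together give the exponent.

\begin{theorem}
\label{thm:wiretap}
For every source, family of guesses and pair of channels as above, and for all $R\ge0$, $\rho>0$ and $\epsilon\in(0,1)$,
\[
\lim_{n\to\infty}\big(E_n^w(R,\rho)-E_n^*\big)=0 .
\]
\end{theorem}

\subsection{Side Information at Both Ends}

Now let $(X_i,Y_i,Z_i)$ be iid. Here $X_i$ has law $P$, and $Y_i$ and $Z_i$ are outputs of $W_Y$ and $W_Z$ with input $X_i$. The transmitter sees only $(X^n,U)$ and publishes a cryptogram $C$, possibly randomized, without noise. The receiver also sees $Y^n$. The wiretapper also sees $Z^n$, and must guess $X^n$ exactly. The cipher is \emph{reliable} if there is a decoder $g$ with
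\[
\Pr\{g(c,u,Y^n)\ne x^n\mid X^n=x^n\}\le\epsilon
\]
for every triple $(x^n,u,c)$ of positive probability. Let $E_n^s(R,\rho)$ be the supremum of $n^{-1}\ln\min\E[G(X^n|C,Z^n)^\rho]$ over reliable ciphers. Define
\begin{equation}
\label{eq:Es}
E^s:=\max_{Q_{VXZ}}\Big\{\rho\min\big[H(X|V,Z),\,R+I(X;Y|V)-I(X;Z|V)\big]-D(Q_X\|P)-D(Q_{Z|VX}\|W_Z)\Big\},
\end{equation}
where $Y$ is generated from $X$ through $W_Y$. By Carath\'eodory's theorem, $V$ needs at most $|\X|+3$ values.

\begin{proposition}[Upper Bound]
\label{prop:supper}
$E_n^s(R,\rho)\le E^s+o(1)$.
\end{proposition}

\begin{IEEEproof}
Apply Lemma \ref{lem:tilt} with singleton guesses and $O=(C,Z^n)$. Let $\tilde P$ be the law of $(X^n,C,Z^n)$ given $\Gamma$. Under this law $\ln\tau\le H(X^n|C,Z^n)$. Use Lemma \ref{lem:letters} with $M=A^n=X^n$, $J=C$, and the lists $\{g(c,u,y^n):1\le u\le K\}$. Since
\[
I(T_i;Y_i|V_i)=I(X_i;Y_i|V_i),\qquad I(T_i;Z_i|V_i)\ge I(X_i;Z_i|V_i),
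\]
(\ref{eq:tele}) and (\ref{eq:fano}) yield
\[
\ln\tau\le nR+\sum_i\big[I(X_i;Y_i|V_i)-I(X_i;Z_i|V_i)\big]+o(n).
\]
Given $X^{i-1}$, the fresh outputs $Y^{i-1}$ are independent of $(X_i,C,Z^n)$. Hence also
\[
\ln\tau\le\sum_iH(X_i|X^{i-1},Y^{i-1},C,Z^n)\le\sum_iH(X_i|V_i,Z_i).
\]
Let $Q$ be the law of $((\theta,V_\theta),X_\theta,Z_\theta)$ for a uniform index $\theta$. The chain rule, (\ref{eq:div}) and convexity give
\[
-\ln\Pr(\Gamma)\ge D(\tilde P_{X^n}\|P^n)+\sum_iD(\tilde P_{Z_i|V_iX_i}\|W_Z)\ge nD(Q_X\|P)+nD(Q_{Z|VX}\|W_Z).
\]
Insert the last three displays in Lemma \ref{lem:tilt}.
\end{IEEEproof}

\begin{proposition}[Lower Bound]
\label{prop:slower}
$E_n^s(R,\rho)\ge E^s-o(1)$, even with deterministic ciphers.
\end{proposition}

\begin{IEEEproof}
A type class is packed with channel codes for $W_Y$, and the key hides which of $K$ codes contains $X^n$. Appendix \ref{app:slower} has the details.
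\end{IEEEproof}

\begin{theorem}
\label{thm:side}
For all $P$, $W_Y$, $W_Z$, $R\ge0$, $\rho>0$ and $\epsilon\in(0,1)$,
\[
\lim_{n\to\infty}E_n^s(R,\rho)=E^s .
\]
\end{theorem}

\begin{IEEEproof}
Combine Propositions \ref{prop:supper} and \ref{prop:slower}.
\end{IEEEproof}

\begin{remark}
\label{rem:criterion}
A constraint on the average error alone would make both problems trivial. The transmitter could withhold the message with probability $1/n$, and this would already give the exponent of perfect secrecy. At the other extreme, $\epsilon=0$ requires zero-error codes for $W_Y$, whose optimal rate is unknown in general. When $Y^n$ determines the channel input, our criterion is exact decodability, as in \cite{MA,HS}. \hfill\IEEEQEDopen
\end{remark}

\section{Examples}
\label{sec:examples}

In the first three examples the guesses are balls of per-letter distortion $\Delta\ge0$ for an additive distortion measure, under which every source letter has a reproduction of distortion zero. Let $R_\Delta(Q)$ be the rate-distortion function of $Q$, which is continuous in $Q$. We use two standard facts \cite{CK}. The type class of $Q$ can be covered by $e^{n(R_\Delta(Q)+o(1))}$ balls, and no ball contains more than a fraction $e^{-n(R_\Delta(Q)-o(1))}$ of it. The same holds for conditional type classes, with the conditional rate-distortion function.

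\begin{example}[Correlated outputs]
\label{ex:HY}
Let $(X_i,M_i)$ be iid with law $P$, and let the receiver want $M^n$. This is the setting of \cite{HY} with distortion added. For a joint type $Q$ put
\[
\phi(Q)=\min\big[R_\Delta(Q_X),\,R+R_\Delta(Q_{X|M}|Q_M)\big].
\]
By the two facts, a brute-force attack with budget $e^{n(\phi(Q)+o(1))}$ covers the whole type class. With a suitable budget $e^{n(\phi(Q)-o(1))}$, every such attack misses half of it. There are polynomially many types, so Corollary \ref{cor:general} gives the exponent
\begin{equation}
\label{eq:HY}
\max_Q\{\rho\,\phi(Q)-D(Q\|P)\}.
\end{equation}
For $M_i=X_i$ and $\rho=1$ this is the formula of \cite{Har}.
\end{example}

\begin{example}[Sources with memory]
Let $M_n=X^n$. Let the source be stationary, and suppose that for some $c\ge1$
\[
c^{-1}P_k(x)P_l(x')\le P_{k+l}(xx')\le c\,P_k(x)P_l(x')
\]
for all words $x,x'$ of lengths $k,l$. Every stationary hidden Markov source with a positive transition matrix satisfies this. Then the exponent exists as a limit, and for every $k$ it is within $(\ln c)/k$ of
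\[
\frac1k\max_{Q\text{ on }\X^k}\big\{\rho\min[R_{k\Delta}(Q),\,kR]-D(Q\|P_k)\big\},
\]
where $k\Delta$ bounds the total distortion of a block. Indeed, replacing $P_{jk}$ by the product of $j$ copies of $P_k$ changes $\Phi$ by a factor of at most $c^j$, and (\ref{eq:HY}) applies to the blocks. Leftover letters can be guessed exhaustively, which changes $\Phi$ by a factor bounded in $n$. The exponent can therefore be computed to any accuracy. See \cite{AM} for sources with memory in the absence of a cryptogram.
\end{example}

\begin{example}[An iid source over a wiretap channel]
Let $P_n=P^n$. Replacing $S$ by its largest intersection with a type class lowers the expression in (\ref{eq:Estar}) by at most $o(1)$. By the two facts, so does then enlarging it to the whole class. Theorem \ref{thm:wiretap} thus gives the single-letter exponent
\[
\max_{Q_X,\,Q}\Big\{\rho\min\big[R_\Delta(Q_X),\,R+\kappa(Q)\big]-D(Q_X\|P)-[H(Q_X)-I(T;Y)]^+-D_Q\Big\}.
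\]
Suppose that only the wiretapper's channel is noisy, so that $Y=A$. Then $\kappa(Q)\le I(T;A|V,Z)\le H(A|Z)$, $I(T;Y)\le H(A)$ and $D_Q\ge D(Q_{Z|A}\|W_Z)$. All three bounds are met by $T=A$ and constant $V$. The exponent becomes
\[
\max_{Q_X,\,Q_{AZ}}\Big\{\rho\min\big[R_\Delta(Q_X),\,R+H(A|Z)\big]-D(Q_X\|P)-[H(Q_X)-H(A)]^+-D(Q_{Z|A}\|W_Z)\Big\}.
\]
\end{example}

\begin{example}[Side information]
If the wiretapper has no side information, concavity shows that a constant $V$ is optimal in (\ref{eq:Es}). Then
\[
E^s=\max_Q\big\{\rho\min[H(Q),\,R+I(Q,W_Y)]-D(Q\|P)\big\}.
\]
The receiver's side information therefore acts as extra key, at the rate of the mutual information under the tilted source.

In the other direction, let $X$ be a uniform bit, let $Y$ be constant, and let $Z$ be $X$ erased with probability $q\in(0,1)$. At a maximizer of (\ref{eq:Es}) the two divergences sum to at most $\rho\ln2$. So by continuity, with $h=H(X|V)$,
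\[
\lim_{\rho\downarrow0}\frac{E^s}{\rho}=\max_{0\le h\le\ln2}\min[qh,\,R-(1-q)h]=q\min[R,\ln2].
\]
Key search combined with guessing from $Z^n$ alone gives $\min[R,q\ln2]$, which is strictly larger for $0<R<\ln2$. The wiretapper gains by using $Z^n$ to eliminate keys. Theorem \ref{thm:oneshot} thus does not extend to side information that is hidden from the transmitter.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

When the wiretapper sees only a noiseless cryptogram, the value of a key is the cost of searching through it, whatever the source and the goals of the two parties. Noise and side information change the exponent by a difference of mutual informations, evaluated under a tilted law for the wiretapper's channel and the true law for the receiver's. These results answer the questions of \cite{HS} on distortion and correlated outputs for general sources. They answer the question on receiver side information by a reduction to a keyless problem in general (Remark \ref{rem:receiver}), and by an explicit formula for iid sources.

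Three problems are left unsolved.
\begin{itemize}
\item What is the exponent when both parties have side information and the wiretapper tolerates distortion? Our auxiliary variable contains $Y^{i-1}$, which she does not know. This is harmless for exact guessing, but it obstructs the converse under distortion.
\item What is the exponent when side information and a noisy wiretap channel are present together?
\item Can the ciphers of Theorem \ref{thm:oneshot} be made computationally efficient for sources with memory?
\end{itemize}

\appendices

\section{Proof of Proposition \ref{prop:core}}
\label{app:core}

If $\tau\le1$, take the sure event. Otherwise start with $\Gamma=\X\times\M$ and empty families $\A,\A_m$. Let $\pi$ be the law of $(X,M)$ restricted to the current $\Gamma$, without normalization. Write $|\pi|$ for its total mass and $\pi(m)=\pi(\X\times\{m\})$. Repeatedly perform the first of the following steps that is possible.
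\begin{enumerate}
\item If $0<\pi(m)\le\eta\delta\Pr\{M=m\}$ for some $m$, delete $\X\times\{m\}$ from $\Gamma$.
\item If $\pi(F\times\{m\})>(K/\tau)\pi(m)$ for some $F,m$, delete $F\times\{m\}$ and add $F$ to $\A_m$.
\item If $\pi(F\times\M)>|\pi|/\tau$ for some $F$, delete $F\times\M$ and add $F$ to $\A$.
\end{enumerate}
Step 1 occurs at most once for each $m$, and deletes at most $\eta\delta$ in total.

Step 2 can occur only if $K<\tau$, and it multiplies $\pi(m)$ by less than $e^{-K/\tau}$. Just before its $j$th use for a given $m$,
\[
\eta\delta\Pr\{M=m\}<\pi(m)\le e^{-(j-1)K/\tau}\Pr\{M=m\}.
\]
Hence $j\le1+(\tau/K)\ln(1/(\eta\delta))\le\tau\lambda/K=L/K$, and $|\A_m|\le L/K$ throughout.

As long as $|\A|\le L$, the families form an attack with budget $L$. They leave probability at least $\delta$ uncovered, so $|\pi|\ge(1-\eta)\delta\ge\eta\delta$. Just before the $j$th use of Step 3 we have $|\pi|\le e^{-(j-1)/\tau}$. By induction on $j$, this forces $j\le1+\tau\ln(1/(\eta\delta))\le L$.

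The procedure therefore stops, with $|\pi|\ge(1-\eta)\delta$. At that point Steps 2 and 3 are impossible, which is (\ref{eq:core}). \hfill\IEEEQEDclosed

\section{Proof of Lemma \ref{lem:load}}
\label{app:load}

Put $\Theta=\E\sup_F\sum_j\xi_j(F)$, $a=\sup_F\sum_j\E\,\xi_j(F)$ and $N=N(L)$. Let $\zeta_j$ be independent uniform signs. Symmetrization \cite{BLM} gives
\[
\Theta\le a+2\,\E\sup_F\sum_j\zeta_j\xi_j(F).
\]
Condition on the $\xi_j$, and apply the definition of $N$ to the normalization of $\sum_j\xi_j$. Replacing $F$ by its approximant $F'$ changes the signed sum by at most $\sum_j\xi_j(F\triangle F')\le1$.

The expected maximum of $N$ sums $\sum_j\zeta_jw_j$, each with $\sum_jw_j^2\le s$, is at most $\sqrt{2s\ln N}$ \cite{BLM}. Since $\xi_j(F)^2\le\xi_j(F)$, we may take $s=\sup_F\sum_j\xi_j(F)$. By Jensen's inequality,
\[
\Theta\le a+2+2\sqrt{2\Theta\ln N}\le a+2+\Theta/2+4\ln N .
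\]
Rearranging gives the lemma. \hfill\IEEEQEDclosed

\section{Proof of Proposition \ref{prop:wlower}}
\label{app:wlower}

The expression in (\ref{eq:Estar}) is uniformly continuous in $Q$, uniformly in $S$ and $n$. By passing to a finite net, it suffices to treat one fixed $Q$ and an arbitrary sequence of sets $S$. Fix also $\gamma>0$.

\noindent{\bf Step 1: The header.} The channel $W_Y$ has positive capacity. So a header of $\lceil\sqrt n\rceil$ symbols can tell the receiver which of two codes follows, with error at most $\epsilon/2$. One of them is a fallback code. It has a word for each element of $\mathrm{supp}\,P_n$ and maximal error at most $\epsilon/2$, and it exists for large $n$ by the capacity assumption. The header changes all exponents by $o(1)$, so we continue to write $n$ for the remaining length.

\noindent{\bf Step 2: The main code.} Put
\[
J_1=\lceil e^{n(I(V;Y)-\gamma)}\rceil,\qquad J_2=\lceil e^{n(I(T;Y|V)-\gamma)}\rceil,\qquad J=J_1J_2\ge e^{n(I(T;Y)-2\gamma)}.
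\]
For $i\le J_1$ and $j\le J_2$, draw $\mathbf v_i$ from $Q_V^n$ and $\mathbf t_{ij}$ from $Q_{T|V}^n(\cdot|\mathbf v_i)$, independently in the usual way. Suppose that $(i,j)$ is uniform and that the input $\mathbf a$ is drawn from $Q_{A|T}^n(\cdot|\mathbf t_{ij})$. By the superposition coding theorem \cite[Ch.~5]{EK}, the receiver can decode $(i,j)$ with average error tending to zero. Call $\mathbf a$ \emph{safe} for $(i,j)$ if, when $\mathbf a$ is sent, the decoder returns $(i,j)$ with probability at least $1-\epsilon/2$. By Markov's inequality, $\mathbf a$ is safe with probability tending to one.

\noindent{\bf Step 3: The cipher.} Draw labels $h(u,i,j)$ independently and uniformly from $S$. Let $\nu(x,u)$ be the number of pairs $(i,j)$ with $h(u,i,j)=x$. Given a source word $x$ and a key $u$, the transmitter picks such a pair uniformly and draws $\mathbf a$ from $Q_{A|T}^n(\cdot|\mathbf t_{ij})$. It sends $\mathbf a$ if $\mathbf a$ is safe. If there is no such pair, or if $\mathbf a$ is not safe, it uses the fallback code. The cipher is reliable for every choice of code and labels.

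\noindent{\bf Step 4: An ideal experiment.} Let $(u,i,j)$ be uniform, let $x=h(u,i,j)$, and draw $(\mathbf a,\mathbf z)$ from $Q_{AZ|T}^n(\cdot|\mathbf t_{ij})$. Let $\Gamma$ be the event that $\mathbf a$ is safe and
\begin{align}
\nu(x,u)&\le8(1+J/|S|),\label{eq:g1}\\
W_Z^n(\mathbf z|\mathbf a)&\ge e^{-n(D_Q+\gamma)}Q_{Z|TA}^n(\mathbf z|\mathbf t_{ij},\mathbf a),\label{eq:g2}\\
Q_{Z|T}^n(\mathbf z|\mathbf t_{ij})&\le w:=e^{-n(H(Z|T)-\gamma)},\label{eq:g3}\\
Q_{Z|V}^n(\mathbf z|\mathbf v_i)&\ge e^{-n(H(Z|V)+\gamma)}.\label{eq:g4}
\end{align}
Averaged over code and labels, $\nu(x,u)$ has mean $1+(J-1)/|S|$, so (\ref{eq:g1}) fails with probability at most $1/8$. The other conditions hold with probability tending to one, by Step 2 and the law of large numbers. The average ideal probability of $\Gamma$ is thus at least $3/4$ for large $n$.

In the real system, an outcome $(u,i,j,\mathbf a,\mathbf z)\in\Gamma$ has probability
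\[
\frac{P_n(x)}{K\,\nu(x,u)}\,Q_{A|T}^n(\mathbf a|\mathbf t_{ij})\,W_Z^n(\mathbf z|\mathbf a).
\]
By (\ref{eq:g1}) and (\ref{eq:g2}), this is at least $\beta$ times its ideal probability, where
\[
\beta:=\tfrac1{16}\,p(S)\min[J,|S|]\,e^{-n(D_Q+\gamma)} .
\]

\noindent{\bf Step 5: The value of one guess.} Let $s=\sum_{\mathbf z}\max_F\Pr_{\rm ideal}\{\Gamma,\ \mathbf z,\ x\in F\}$. Let $\mathcal Z_i$ be the set of words satisfying (\ref{eq:g4}), so that $|\mathcal Z_i|\le e^{n(H(Z|V)+\gamma)}$. Put $\omega_{ij}(\mathbf z)=Q_{Z|T}^n(\mathbf z|\mathbf t_{ij})/w$ if (\ref{eq:g3}) holds, and $\omega_{ij}(\mathbf z)=0$ otherwise. Then
\[
s\le\frac{w}{KJ}\sum_i\sum_{\mathbf z\in\mathcal Z_i}\max_F\sum_{u,j}\omega_{ij}(\mathbf z)\,1\{h(u,i,j)\in F\}.
\]
A label lies in $F$ with probability at most $e^{-r(S)}$. Apply Lemma \ref{lem:load} to point masses of weight $\omega_{ij}(\mathbf z)\le1$ at the labels, with $N\le|\F_n|$. The mean of the inner maximum over the labels is then at most $2e^{-r(S)}K\sum_j\omega_{ij}(\mathbf z)+O(n)$. Now use $\sum_{\mathbf z}w\,\omega_{ij}(\mathbf z)\le1$ and $H(Z|V)-H(Z|T)=I(T;Z|V)$ to get
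\[
\E\,s\le2e^{-r(S)}+O(n)\frac{e^{n(I(T;Z|V)+2\gamma)}}{KJ_2}\le\bar s:=2e^{-r(S)}+O(n)\,e^{-n(R+\kappa(Q)-3\gamma)} .
\]

\noindent{\bf Step 6: The moment.} Put $t=1/(4\bar s)$. Some code and labels satisfy $\Pr_{\rm ideal}(\Gamma)-ts\ge1/2$, because this holds on average. Fix them. Every strategy then needs more than $t$ guesses on a part of $\Gamma$ of ideal probability at least $1/2$. The header is the same throughout $\Gamma$, so the wiretapper's view of it is independent noise, and the statement holds for each value of that view. By Step 4, $\E[G(X^n|Z^n)^\rho]\ge\beta t^\rho/2$. Take logarithms, divide by $n$, and let $\gamma$ be arbitrarily small. \hfill\IEEEQEDclosed

\section{Proof of Proposition \ref{prop:slower}}
\label{app:slower}

We may assume $\epsilon\le1/2$. Let $Q_{VXZ}$ attain (\ref{eq:Es}), and approximate it by joint types with the same support. By continuity, the approximation is absorbed in the $o(1)$ terms. Let $\mathcal T$ be the type class of $Q_X$. For $\mathbf v$ of type $Q_V$, let $\mathcal T(\mathbf v)$ be the set of $\mathbf x$ having joint type $Q_{VX}$ with $\mathbf v$. A \emph{code} is a set of source words that can be decoded from $Y^n$ with maximal error at most $\epsilon$.

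\noindent{\bf Step 1: Codes.} We show by the maximal code argument \cite{CK} that every $\Omega\subseteq\mathcal T(\mathbf v)$ contains a code with at least $|\Omega|e^{-n(H(X|V,Y)+o(1))}$ words.

Let $\mathcal D(\mathbf x)$ be the set of $\mathbf y$ with $W_Y^n(\mathbf y|\mathbf x)>0$ for which the joint type of $(\mathbf v,\mathbf x,\mathbf y)$ is within $n^{-1/3}$ of $Q_{VX}W_Y$. For large $n$ it has probability at least $1-\epsilon/2$ given $\mathbf x$. Each of its elements has probability $e^{-n(H(Y|X)+o(1))}$, so $|\mathcal D(\mathbf x)|\le e^{n(H(Y|X)+o(1))}$. Also, each $\mathbf y$ lies in $\mathcal D(\mathbf x)$ for at most $e^{n(H(X|V,Y)+o(1))}$ words $\mathbf x\in\mathcal T(\mathbf v)$.

Pick words of $\Omega$ one at a time. Give each the decoding set $\mathcal D(\mathbf x)$ minus the earlier decoding sets, and continue as long as some word would receive a set of probability at least $1-\epsilon$. Suppose that this yields $k$ words, whose decoding sets have union $\mathcal D$. Then $W_Y^n(\mathcal D\cap\mathcal D(\mathbf x)|\mathbf x)\ge\epsilon/2$ for every $\mathbf x\in\Omega$. Summing over $\mathbf x$ gives
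\[
|\Omega|\,\epsilon/2\le|\mathcal D|\,e^{n(H(X|V,Y)-H(Y|X)+o(1))}\le k\,e^{n(H(X|V,Y)+o(1))}.
\]

\noindent{\bf Step 2: Blocks.} Suppose that at least half of $\mathcal T$ is still unused. Each word of $\mathcal T$ lies in equally many sets $\mathcal T(\mathbf v)$, so for some $\mathbf v$ at least half of $\mathcal T(\mathbf v)$ is unused. Remove codes from that unused part by Step 1. Stop when $K$ codes have been removed, or when less than a quarter of $\mathcal T(\mathbf v)$ is unused. Call the union $\mathcal B$ of these codes a \emph{block}. Each code has at least $e^{n(I(X;Y|V)-o(1))}$ words, so
\begin{equation}
\label{eq:block}
|\mathcal B|\ge\exp\big\{n\big(\min[H(X|V),\,R+I(X;Y|V)]-o(1)\big)\big\}.
\end{equation}
Form disjoint blocks in this way until they cover more than half of $\mathcal T$.

\noindent{\bf Step 3: The cipher.} If $X^n$ lies in the $j$th code of a block, send the name of the block and $j+U$ modulo $K$. Otherwise send $X^n$ in the clear. The receiver learns the code and decodes from $Y^n$, so the cipher is reliable. In the first case, $j+U$ is uniform and independent of $(X^n,Z^n)$, so the wiretapper learns only the block.

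\noindent{\bf Step 4: The moment.} Fix a block $\mathcal B\subseteq\mathcal T(\mathbf v)$. Consider the pairs $(\mathbf x,\mathbf z)$ with $\mathbf x\in\mathcal B$ for which $(\mathbf v,\mathbf x,\mathbf z)$ has joint type $Q_{VXZ}$. They are equally probable, and their number is $|\mathcal B|e^{n(H(Z|V,X)-o(1))}$. They involve at most $e^{nH(Z|V)}$ distinct words $\mathbf z$, and one guess accounts for at most one pair for each $\mathbf z$. So under any strategy, at least half of the pairs need more than $|\mathcal B|e^{-n(I(X;Z|V)+o(1))}$ guesses. By (\ref{eq:block}), this number is at least
\[
\exp\big\{n\big(\min[H(X|V,Z),\,R+I(X;Y|V)-I(X;Z|V)]-o(1)\big)\big\}.
\]
Over all blocks, the pairs considered have total probability at least
\[
\exp\big\{-n\big(D(Q_X\|P)+D(Q_{Z|VX}\|W_Z)+o(1)\big)\big\}.
\]
Multiplying half of this by the $\rho$th power of the previous display gives the claim. \hfill\IEEEQEDclosed

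\end{document}
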